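# The computation–communication tradeoff from one chain rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Maddah-Ali, Yu and Avestimehr proved that the optimal communication load of MapReduce on $K$ nodes with computation load $r$ is $\frac1r(1-\frac rK)$. The hard part is the lower bound, whose known proofs use an induction over subsets of nodes. We give a direct proof: sort the data bits by the number of nodes that hold or want them, expand the entropy of the transcript in that one order, and sum by parts. Together with a short XOR scheme, this gives a self-contained proof of both of their main theorems, for all placements, all nonlinear codes and all real $r$.

## 1. The theorem and what is new

### Model

We use the model of [1], and write $[K]=\{1,\dots,K\}$. There are $K$ nodes, $N$ files and $Q$ output functions. Each function $q$ and file $n$ have a $T$-bit intermediate value $v_{q,n}$.

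- A scheme maps file $n$ at a nonempty set $A_n$ of nodes. These nodes *hold* $v_{q,n}$ for every $q$.
- Function $q$ is reduced by a set $P_q$ of $s$ nodes. Every $s$-set is assigned the same number $Q/\binom Ks$ of functions. The nodes in $P_q\setminus A_n$ *want* $v_{q,n}$.
- Node $k$ broadcasts a $b_k$-bit message $X_k$, which is an arbitrary function of the values it holds. Each node must recover what it wants from what it holds and the transcript $X=(X_1,\dots,X_K)$.

The Map functions are arbitrary, so recovery must succeed for all possible intermediate values. The computation load and communication load of a scheme are
$$\frac1N\sum_n|A_n|\qquad\text{and}\qquad\frac1{QNT}\sum_k b_k .$$
A pair $(r,L)$ is *feasible* if, for every $\delta>0$ and all large $N$, some scheme has loads within $\delta$ of $r$ and $L$. Let $L^*(r,s)$ be the infimum of the $L$ for which $(r,L)$ is feasible.

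**Theorem** ([1, Theorems 1 and 2]). *Let $T\ge1$. For $r\in[K]$,*
$$L^*(r,1)=\frac1r\Big(1-\frac rK\Big),$$
*and more generally, for $s\in[K]$,*
$$L^*(r,s)=\sum_{\ell=\max\{r+1,s\}}^{\min\{r+s,K\}}\frac{\ell\binom K\ell\binom{\ell-2}{r-1}\binom r{\ell-s}}{r\binom Kr\binom Ks}. \tag{1}$$
*For real $r\in[1,K]$, $L^*(r,s)$ is the lower convex envelope of these values.*

### Previous proofs

The original converse [1, Sections VI and VII] considers every subset $S$ of nodes. It bounds the entropy of the messages of $S$, conditioned on everything that the other nodes hold or want. The bound is stated in terms of the numbers of files mapped by exactly $j$ nodes, all inside $S$. It is proved by induction on $|S|$: delete each node in turn, average, and recount the surviving files. This is done once for $s=1$ and again, with binomial identities, for $s>1$.

The simplest route I know in the literature goes through a general inequality: a bit held by $a$ nodes and wanted by $d$ others costs at least $d/(a+d-1)$. This is due to Yu, Li, Maddah-Ali and Avestimehr [2, Lemma 1], and was found independently by Krishnan, Natarajan and Lalitha [3, Theorem 1]. It covers all $s$ at once, but both papers prove it by adapting the induction of [1]. The related converse in [4] also uses induction over node subsets.

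Arguments based on the acyclic bound of index coding avoid this induction but give less. Averaging that bound over node orders gives only $d/(a+d)$ per bit [3]. Applying it sender by sender is tight for the related device-to-device caching problem, but assumes one-shot delivery [5].

### What is new

The main contribution is a direct proof of the general inequality (Lemma 1). It has no induction, no family of statements indexed by node subsets, no averaging over orders and no counting identities. The coefficient $d/(a+d-1)$ does not have to be guessed in advance.

The idea is clearest when $s=1$ and every file is mapped exactly $r$ times. Make the wanted bits independent and uniform, and set the rest to zero. Let $Y_k$ consist of the random bits that node $k$ holds or wants. Each random bit lies in exactly $r+1$ of the $Y_k$. Also, $X$ and $Y_k$ have in common both node $k$'s message and node $k$'s demand. These two observations give
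$$(r+1)H(X)\ \ge\ \sum_k I(X;Y_k)\ \ge\ H(X)+QNT\Big(1-\frac rK\Big),$$
which is the desired bound. Section 2 proves both inequalities and shows that sorting the bits extends them to arbitrary placements.

The first inequality is of Shearer type [6], and step (2) below is taken from the standard chain-rule proof of Shearer's lemma [7]. I have not found this argument applied to the present problem.

The scheme in Section 3 is assembled from known ideas: the placement and multicast groups of [1, 8, 9], and the omission of redundant XORs from [10]. It needs neither the Vandermonde matrices of [1] nor the assumption that $T$ is large. We also prove two statements that [1] makes without proof: that (1) is convex in $r$, and that interaction does not help.

Only the basic properties of Shannon entropy are assumed.

## 2. The lower bound

**Lemma 1.** *Let $V_1,\dots,V_m$ be independent uniform bits. Suppose bit $i$ is held by $a_i\ge1$ nodes and wanted by $d_i\ge1$ other nodes. Each node $k$ broadcasts a function $X_k$ of the bits it holds, and recovers the bits it wants from those it holds and $X=(X_1,\dots,X_K)$. Then*
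$$H(X)\ \ge\ \sum_{i=1}^m\frac{d_i}{a_i+d_i-1}.$$

**Proof.** Put $w_i=a_i+d_i-1$, and number the bits so that $w_1\le\dots\le w_m$. Write $V_{>i}=(V_{i+1},\dots,V_m)$ and define
$$c_i=I(X;V_i\mid V_{>i})=1-H(V_i\mid X,V_{>i}).$$

Fix $p\in[m]$ and let $Z=V_{>p}$. Since $X$ is a function of the bits, the chain rule gives $H(X\mid Z)=\sum_{i\le p}c_i$. For any $J\subseteq[p]$,
$$I(X;V_J\mid Z)=|J|-H(V_J\mid X,Z)\ \le\ \sum_{i\in J}c_i. \tag{2}$$
Indeed, expand $H(V_J\mid X,Z)$ in decreasing order of index. The term for $i$ is conditioned on $X$ and part of $V_{>i}$, so it is at least $1-c_i$.

Let $M_k$ and $U_k$ be the sets of indices in $[p]$ of the bits that node $k$ holds and wants, respectively. Apply (2) with $J=M_k\cup U_k$:
$$\sum_{i\in M_k\cup U_k}c_i\ \ge\ I(X;V_{M_k}\mid Z)+I(X;V_{U_k}\mid V_{M_k},Z)\ \ge\ H(X_k\mid Z)+|U_k|. \tag{3}$$
For the last step, note that $(V_{M_k},Z)$ contains every bit that node $k$ holds. It therefore determines $X_k$. It is independent of $V_{U_k}$, but together with $X$ it determines $V_{U_k}$.

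Sum (3) over $k$. On the left, each $i\le p$ occurs $w_i+1$ times. On the right, $\sum_kH(X_k\mid Z)\ge H(X\mid Z)=\sum_{i\le p}c_i$ and $\sum_k|U_k|=\sum_{i\le p}d_i$. Hence
$$S_p:=\sum_{i\le p}(w_ic_i-d_i)\ \ge\ 0\qquad\text{for every }p.$$
Finally, $H(X)=\sum_{i\le m}c_i$, so summation by parts gives
$$H(X)-\sum_{i}\frac{d_i}{w_i}=\sum_i\frac{w_ic_i-d_i}{w_i}=\frac{S_m}{w_m}+\sum_{p<m}\Big(\frac1{w_p}-\frac1{w_{p+1}}\Big)S_p\ \ge\ 0.\qquad\blacksquare$$

Call $d/(a+d-1)$ the *price* of a bit that is held by $a$ nodes and wanted by $d\ge1$ others. A bit that nobody wants has price $0$.

Consider a file mapped at a set $A$ of $a$ nodes. The average price of its $QT$ intermediate bits is
$$f(a)=\mathbb E\,\frac{|P\setminus A|}{|P\cup A|-1}, \tag{4}$$
where $P$ is a uniform $s$-subset of $[K]$ and $0/0=0$. By symmetry this depends on $A$ only through $a$.

Given any scheme, set the unwanted bits to zero and let the others be independent and uniform. Since $\sum_kb_k\ge H(X)$, Lemma 1 gives
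$$\frac1{QNT}\sum_k b_k\ \ge\ \frac1N\sum_{n}f(|A_n|). \tag{5}$$

## 3. A scheme that pays exactly the price

The next lemma is the delivery scheme of [10] in the case where all users request the same file. For $s=1$ only the case $d=1$ is needed, and there the sender just broadcasts the XOR of all the strings.

**Lemma 2.** *Let $R$ be a set of $w$ receivers and let $1\le d\le w$. A sender knows strings $u_D$ of equal length, one for each $d$-subset $D\subseteq R$. The receivers outside $D$ know $u_D$. Then the sender can deliver every $u_D$ to all members of $D$ with a broadcast whose length is $d/w$ times the total length of the strings.*

**Proof.** For each $(d-1)$-subset $E\subseteq R$, put
$$y_E=\bigoplus_{j\in R\setminus E}u_{E\cup\{j\}}.$$
A receiver $j\in D$ obtains $u_D$ from $y_{D\setminus\{j\}}$, since it knows all the other terms.

Fix $z\in R$ and broadcast only the $y_E$ with $z\notin E$. There are $\binom{w-1}{d-1}=\frac dw\binom wd$ of them. Every omitted string has the form $y_{F\cup\{z\}}$ with $|F|=d-2$ and $z\notin F$. It is the only omitted term in the identity
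$$\bigoplus_{j\in R\setminus F}y_{F\cup\{j\}}=0,$$
which holds because each $u_D$ with $D\supset F$ occurs twice. So the receivers can compute it. $\blacksquare$

A *block of type $a$* consists of $a\binom Ka$ files, labelled by the pairs $(A,k)$ with $k\in A\subseteq[K]$ and $|A|=a$. File $(A,k)$ is mapped at $A$, and node $k$ is responsible for sending its values.

If a value of file $(A,k)$ is wanted by exactly the nodes of $D\neq\emptyset$, put it in the group $(k,R)$, where $R=(A\cup D)\setminus\{k\}$. Within a nonempty group, the size $d=|D|=|R|-a+1$ is fixed, and $D$ determines $A=\{k\}\cup(R\setminus D)$.

For each $d$-subset $D\subseteq R$, let $u_D$ be the concatenation of the group's values that are wanted by exactly $D$. These strings have equal length, because every $s$-set reduces the same number of functions. Each $u_D$ is known to $k$ and to the nodes of $R\setminus D$.

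By Lemma 2, node $k$ delivers the group at a cost per bit of $d/|R|=d/(a+d-1)$, which is exactly the price. Thus **a block of type $a$ costs $QTf(a)$ transmitted bits per file.**

## 4. Proof of the theorem

The lower convex envelope of $f$ is
$$\hat f(r)=\min\Big\{\sum_{a=1}^K\lambda_af(a)\ :\ \lambda_a\ge0,\ \sum_a\lambda_a=1,\ \sum_a a\lambda_a=r\Big\}.$$
It is piecewise linear and continuous on $[1,K]$.

By (5), a scheme with computation load $\tilde r$ has communication load at least $\hat f(\tilde r)$. By continuity, $L^*(r,s)\ge\hat f(r)$.

For the reverse inequality, take a minimizing $\lambda$ and form $\lfloor\lambda_aN/(a\binom Ka)\rfloor$ blocks of each type $a$. The number of leftover files is bounded independently of $N$. Map them at every node, so that they need no communication. As $N\to\infty$, the loads tend to $(r,\hat f(r))$. Therefore
$$L^*(r,s)=\hat f(r)\qquad\text{for all real }r\in[1,K].$$

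It remains to evaluate $f$ and to check that it is convex on $[K]$, so that $\hat f=f$ at the integers.

**The case $s=1$.** The ratio in (4) is $1/a$ with probability $1-a/K$, and is $0$ otherwise. So
$$f(a)=\frac1a\Big(1-\frac aK\Big)=\frac1a-\frac1K,$$
which is convex. This proves Theorem 1 of [1].

**The case $s\ge2$.** Exactly $\binom{K-a}{\ell-a}\binom a{\ell-s}$ sets $P$ have $|P\cup A|=\ell$. For these sets the ratio in (4) is $\frac{\ell-a}{\ell-1}$. For $a<\ell\le K$,
$$\binom{K-a}{\ell-a}\frac{\ell-a}{\ell-1}=\frac{(K-a)!}{(\ell-1)\,(K-\ell)!\,(\ell-a-1)!}=\frac{\ell\binom K\ell\binom{\ell-2}{a-1}}{a\binom Ka}.$$
So $f(r)$ equals the sum in (1), term by term.

To see convexity, take $A=B\cup\{K\}$ in (4), where $B$ is a uniform $(a-1)$-subset of $[K-1]$, independent of $P$. The ratio in (4) is then the fraction of the elements of $(P\cup B)\setminus\{K\}$ that lie outside $B$.

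The law of $(P,B)$ is invariant under permutations of $[K-1]$. Hence $f(a)$ is the probability that the *least* of these elements lies outside $B$. This happens exactly when $B\cap[t]=\emptyset$, where $t=\min P\le K-1$. Thus
$$f(a)=\mathbb E\left[\binom{K-a}{t}\Big/\binom{K-1}{t}\right].$$
The law of $t$ does not depend on $a$. The sequence $x\mapsto\binom xt$ is convex on the nonnegative integers, because its differences $\binom x{t-1}$ are nondecreasing. So $f$ is convex, which proves Theorem 2 of [1]. $\blacksquare$

## 5. Interaction does not help

Suppose the transcript is instead a sequence $X=(C_1,C_2,\dots)$ of finitely many messages, sent on a fixed schedule. Each message may depend on its sender's bits and on all earlier messages.

The proof of Lemma 1 used the form of the encoders only to know that $X$ is a function of the bits and that
$$\sum_kI(X;V_{M_k}\mid Z)\ \ge\ H(X\mid Z).$$
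Both facts remain true. The second is a standard property of interactive communication: by the chain rule,
$$I(X;V_{M_k}\mid Z)=\sum_jI(C_j;V_{M_k}\mid C_{<j},Z)\ \ge\sum_{j:\ k\text{ sends }C_j}H(C_j\mid C_{<j},Z),$$
and the right-hand sides sum over $k$ to $H(X\mid Z)$. So Lemma 1 and the Theorem hold unchanged for such multi-round schemes.
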